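\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sxdeg}{\operatorname{sxdeg}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}

\title{On semidefinite lifts in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The convex hull of a semialgebraic curve in $\R^n$ has a semidefinite lift
with blocks of size $\lfloor n/2\rfloor+1$, and neighborliness arguments
cannot force larger blocks for any convex set in $\R^n$. We show that this
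bound fails for spectrahedral shadows in $\R^4$: the convex hull of an
explicit rational surface has semidefinite extension degree exactly four.
We also prove the Helton--Nie conjecture in dimension four for convex hulls
of orbits of triangular groups.
\end{abstract}

\maketitle

\section{Introduction}

A spectrahedral shadow is a convex set that can be described by linear
matrix inequalities with auxiliary variables. This article asks which
four-dimensional convex sets have such a description, and how large the
matrices must be. One example will accompany us throughout. Let $V$ be the
five-dimensional space of real polynomials of degree at most four in a
variable $X$. To $p\in V$ we attach its second-order Taylor polynomials
\[
T_p(x,s)\,=\,p(x)+s\,p'(x)+\tfrac12 s^2p''(x),
\]
and we require them to be non-negative to the right of the base point:
\[
C\,=\,\bigl\{p\in V : T_p(x,s)\ge 0 \text{ for all } x\in\R,\ s\ge 0\bigr\}.
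\]
We call $C$ the \emph{Taylor cone}. Its slice
$K=\{p\in C:\int_0^1p=1\}$ is a compact convex body of dimension four.
As a closed convex cone, $C$ is generated by the quartics
\[
q_{y,t}\,=\,(X-y)^4-4t(X-y)^3+6t^2(X-y)^2 \qquad (y\in\R,\ t\ge0).
\]
With the abbreviations $v=x-y$ and $w=(t-s)v+st$, their Taylor polynomials
are
\begin{equation}\label{eq:theta}
\begin{aligned}
\theta\,:=\,T_{q_{y,t}}(x,s)\,&=\,v^4-4v^2w+6w^2+4st\,v^2\\
&=\,\tfrac23\,(v^2-3w)^2+\tfrac13\,v^4+4st\,v^2 .
\end{aligned}
\end{equation}
The last line leads to a description of $K$ by three matrices, of sizes
$4$, $3$ and $2$. We shall see that the first of these cannot be traded for
any finite number of smaller ones.

The least possible block size is the \emph{semidefinite extension degree}
$\sxdeg$, introduced by Averkov \cite{Av}. Fawzi \cite{Fa} showed that it
is $3$ for the cone of positive semidefinite $3\times3$ matrices. Averkov
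\cite{Av} and Saunderson \cite{Sa} turned his argument into a general lower
bound in terms of neighborliness. In $\R^n$ that bound never exceeds
$\lfloor n/2\rfloor+1$. Scheiderer proved the matching upper bound
\begin{equation}\label{eq:bound}
\sxdeg\,\le\,\lfloor n/2\rfloor+1
\end{equation}
for all closed convex semialgebraic sets in the plane \cite{S3}, and for the
closed convex hulls of all semialgebraic curves in $\R^n$ \cite{S4}. This
raises the question whether \eqref{eq:bound} holds whenever the left side is
finite. Theorem~\ref{thm:four} gives a negative answer already for $n=4$.
The largest value in $\R^4$ that we know from the literature is $3$, attained
by the convex hull of the rational normal quartic.

Helton and Nie \cite{HN} conjectured that $\sxdeg$ is finite for every convex
semialgebraic set. This is true in the plane \cite{S2} and false in general
\cite{S1}; see \cite{BKT} for further counterexamples. The counterexamples
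quoted in \cite{S4} start in dimension $11$. They are built from non-negative
polynomials that are not sums of squares, and symmetry under translations or
dilations plays a central role in the proofs. Theorem~\ref{thm:orbit} shows
that no four-dimensional counterexample is the convex hull of an orbit of a
triangular group. We do not settle the Helton--Nie conjecture for arbitrary
sets in $\R^4$.

There are three further sections. In Section~2 we determine the extension
degree of $K$, by showing that $\theta$ has almost no freedom as a sum of
squares. In Section~3 we construct lifts for all cones generated by the
affine substitutions of one non-negative quartic. Section~4 extends this to
orbits of arbitrary triangular groups.

\section{Block Size for the Taylor Cone}

A \emph{lift} of a convex set is a presentation as an affine image of
$L\cap(\mathcal S_1\times\cdots\times\mathcal S_m)$, where $L$ is an affine
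space and each $\mathcal S_j$ is a cone of positive semidefinite real
symmetric matrices. The sizes of these matrices are the \emph{block sizes}.
The extension degree is the least $d$ for which there is a lift with all
block sizes at most $d$. The number of blocks is not restricted.
\emph{Hermitian lifts} are defined in the same way with complex Hermitian
matrices, and every lift gives a Hermitian lift with the same block sizes.

\begin{theorem}\label{thm:four}
The four-dimensional convex body $K$ is a spectrahedral shadow with
$\sxdeg(K)=4$. It does not even have a Hermitian lift with blocks of size at
most three.
\end{theorem}

We first describe the generators of $C$. Two lemmas on sums of squares will
then give the lower bound.

\begin{proposition}\label{prop:gen}
The cone $C$ consists of the non-negative linear combinations of the
polynomials $q_{y,t}$, $(X-y)^2$ and $1$, where $y\in\R$ and $t\ge0$.
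\end{proposition}

\begin{proof}
The quartics $q_{y,t}$ lie in $C$ by \eqref{eq:theta}. Non-negative
quadratics lie in $C$ because they are their own Taylor polynomials, and they
are generated by $1$ and the $(X-y)^2$.

Conversely, let $p\in C$. Setting $s=0$ shows that $p\ge0$, so we may assume
that $p$ has degree four. After scaling and translating we have $p=X^4+Q$
with $Q=aX^2+bX+c$. For $s\ge0$ we have $Q(s)=T_p(0,s)\ge0$, and hence
$a\ge0$. If $b\le0$ then $Q(-s)\ge Q(s)\ge0$ for $s\ge0$, and
$p=q_{0,0}+Q$ is a decomposition of the desired kind. If $b>0$ then the
convex function $p$ takes its minimum at a point $y<0$. Expanding at $y$
gives $p=q_{y,-y}+a(X-y)^2+p(y)$.
\end{proof}

The polynomials $(X-y)^2$ and $1$ are limits of positive multiples of the
$q_{y,t}$. So $K$ is the closed convex hull of the rational surface formed by
the normalized $q_{y,t}$.

In the rest of this section, a \emph{form} is a finite complex linear
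combination of monomials $x^is^ky^jt^l$, with $i,j\in\N$ and $k,l\in\Q$,
all of total degree two. We regard it as a function on the region $s,t>0$.
Its \emph{rank} is the rank of its matrix of coefficients, with rows indexed
by the monomials $x^is^k$ and columns by the monomials $y^jt^l$. The next
lemma combines the factorization theorem of Gouveia, Parrilo and Thomas
\cite{GPT} with two ideas of Scheiderer: block size bounds tensor rank
\cite{S3}, and sums of squares can be tested on terms of lowest order
\cite{S1}.

\begin{lemma}\label{lem:local}
If $K$ has a Hermitian lift with blocks of size at most three, then
$\theta=\sum_\nu|h_\nu|^2$ for finitely many forms $h_\nu$ of rank at most
three.
\end{lemma}

\begin{proof}
Write $K=\pi(P)$ with $P=L\cap\prod_j\mathcal S_j$. We replace
$\prod_j\mathcal S_j$ by its smallest face containing $P$. This does not
increase the block sizes, and now $L$ meets the interior of the product.
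For each $x\in\R$ and $s>0$, the affine function $B\mapsto T_{\pi(B)}(x,s)$
is non-negative on $P$. By semidefinite duality it agrees on $L$ with
$c(x,s)+\sum_j\tr(A_j(x,s)B_j)$, where $c(x,s)\ge0$ and $A_j(x,s)\succeq0$.
For each $y\in\R$ and $t>0$ we pick a point of $P$ above the normalization
of $q_{y,t}$, and we multiply it by $c'(y,t)=\int_0^1q_{y,t}$. This gives
\[
\theta\,=\,c(x,s)\,c'(y,t)+\sum_j\tr\bigl(A_j(x,s)B_j(y,t)\bigr).
\]
All choices can be made semialgebraically. Since $\tr(AB)$ is the sum of the
squared absolute values of the entries of $A^{1/2}B^{1/2}$, we obtain
\[
\theta=\sum_\nu|g_\nu|^2,\qquad
g_\nu=\sum_{i=1}^3a_{\nu i}(x,s)\,b_{\nu i}(y,t),
\]
with complex valued semialgebraic functions $a_{\nu i}$ and $b_{\nu i}$.

Let $f(x,s)$ be a real semialgebraic function. For all but finitely many
$x_0$, it is given on a small rectangle $|x-x_0|<\epsilon$, $0<s<\epsilon$
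by a convergent series in $x-x_0$ and $s^{1/N}$, with exponents of $s$
bounded below. This is Puiseux's theorem with a parameter. Indeed, for
general $x_0$ the function $f$ is continuous on such a rectangle, and it
satisfies a square-free polynomial equation whose leading coefficient and
discriminant are powers of $s$ times units near $(x_0,0)$. We choose one
$x_0$ that works for the real and imaginary parts of all $a_{\nu i}$ and
$b_{\nu i}$. Since $\theta$ depends on $x$ and $y$ only through $x-y$, we may
assume $x_0=0$.

Now $g_\nu$ is a convergent sum of homogeneous parts, each with finitely many
terms. As $|g_\nu|^2\le\theta$ and $\theta$ is homogeneous of degree four,
the parts of degree less than two vanish. Therefore
\[
h_\nu\,=\,\lim_{\epsilon\to0^+}\epsilon^{-2}
g_\nu(\epsilon x,\epsilon s,\epsilon y,\epsilon t)
\]
is a form, and $\theta=\sum_\nu|h_\nu|^2$. Evaluating $g_\nu$ at four points
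$(x,s)$ and four points $(y,t)$ always gives a singular $4\times4$ matrix.
This property passes to the limit $h_\nu$. Distinct monomials are linearly
independent functions, so $h_\nu$ has rank at most three.
\end{proof}

\begin{lemma}\label{lem:rigid}
Every form $h$ with $|h|^2\le\theta$ is a linear combination of $v^2$, $w$
and $\sqrt{st}\,v$.
\end{lemma}

\begin{proof}
For fixed $v,s,t$, the function $h(y+v,s,y,t)$ is a bounded polynomial in
$y$, so it is constant. Thus $h$ is a function of $v,s,t$, and by homogeneity
we may set $t=1$. The bound $|h|^2\le\theta$ forces
$h=\alpha(s)v^2+P(s)v+Q(s)$ with $|\alpha(s)|\le1$. Here $\alpha,P,Q$ are
finite linear combinations of rational powers of $s$. If such a combination
is $O(s^k)$ both at $0$ and at $\infty$, then it is a multiple of $s^k$. In
particular, $\alpha$ is constant.

We use three values of $\theta$, which are read off from \eqref{eq:theta}:
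\[
\theta|_{v=0}=6s^2,\qquad \theta|_{v=-s}=4s^3+3s^4,\qquad
\theta|_{v=1}=3+4s .
\]
The first gives $Q=\beta s$ for a constant $\beta$. Hence
$h-\alpha v^2-\beta w=\tilde P(s)\,v$, where $\tilde P$ is again a combination
of powers of $s$. By \eqref{eq:theta}, both $v^2$ and $|w|$ are bounded by
constant multiples of $\sqrt\theta$, so the same holds for $|\tilde P(s)v|$.
The second value now gives $\tilde P=O(s^{1/2})$ at $0$, and the third gives
$\tilde P=O(s^{1/2})$ at $\infty$. So $\tilde P$ is a multiple of $s^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Consider the following spaces of polynomials in $x$ and $s$:
\[
U_1=\spn(1,\,x,\,s,\,x^2+3sx),\qquad U_2=\spn(1,\,x,\,x^2),\qquad
U_3=\spn(1,\,x).
\]
For fixed $y$ and $t$ we have $v^2-3w\in U_1$, $v^2\in U_2$ and $v\in U_3$.
The Taylor polynomials of $(X-y)^2$ and $1$ are squares of elements of $U_1$.
By \eqref{eq:theta} and Proposition~\ref{prop:gen}, a polynomial $p\in V$
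lies in $C$ if and only if $T_p=\sigma_1+\sigma_2+s\,\sigma_3$, where
$\sigma_i$ is a sum of squares of elements of $U_i$. The Gram matrices of the
$\sigma_i$ give a lift of $K$ with block sizes $4,3,2$.

Suppose that $K$ has a Hermitian lift with blocks of size at most three. By
Lemmas~\ref{lem:local} and~\ref{lem:rigid}, we have
$\theta=\sum_\nu|h_\nu|^2$, where each
\[
h_\nu\,=\,\alpha_\nu v^2+\beta_\nu w+\gamma_\nu\sqrt{st}\,v
\]
has rank at most three. The polynomials $v^4$, $v^2w$, $w^2$ and $stv^2$ are
linearly independent. Comparing the terms with integer exponents to
\eqref{eq:theta}, we find
\begin{equation}\label{eq:gram}
\sum_\nu|\beta_\nu|^2=6,\qquad
\sum_\nu2\,{\rm Re}(\alpha_\nu\bar\beta_\nu)=-4,\qquad
\sum_\nu|\gamma_\nu|^2=4.
\end{equation}
In the coefficient matrix of $h_\nu$, the minor with rows $sx,x,s,1$ and
columns $1,y,t,ty$ is
\[
\det\begin{pmatrix}
-\beta_\nu&0&0&0\\
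0&-2\alpha_\nu&\beta_\nu&0\\
0&\beta_\nu&\beta_\nu&0\\
0&0&0&-\beta_\nu
\end{pmatrix}\,=\,-\beta_\nu^3\,(2\alpha_\nu+\beta_\nu).
\]
It must vanish, so $\beta_\nu=0$ or $\beta_\nu=-2\alpha_\nu$. In both cases
$|\beta_\nu|^2+2\,{\rm Re}(\alpha_\nu\bar\beta_\nu)=0$. Summing over $\nu$
and using \eqref{eq:gram} gives $6-4=0$, a contradiction.
\end{proof}

\begin{remark}
Averkov's criterion \cite{Av} gives $\sxdeg\ge d+1$ for a convex set that
contains arbitrarily large finite sets $S$ in which every $d$-element subset
is cut out by a supporting hyperplane. By Radon's theorem, any $n+2$ points
of $S\subset\R^n$ split into two parts whose convex hulls meet. The smaller
part has at most $\lfloor n/2\rfloor+1$ elements, and a supporting hyperplane
containing it also contains a point of the other part. Hence
$d\le\lfloor n/2\rfloor$. So this criterion cannot prove
Theorem~\ref{thm:four}. \qed
\end{remark}

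\section{Affine Orbits of Quartics}

The Taylor cone is generated by the substitutions $p(\alpha X+\beta)$,
$\alpha>0$, of the single quartic $p=q_{-1,1}=X^4+4X+3$. In this section we
let $p$ vary. Cones of binary forms that are invariant under all linear
substitutions are Reznick's \emph{blenders} \cite{Re}. Our cones need only be
invariant under a triangular subgroup.

\begin{theorem}\label{thm:quartic}
Let $p$ be a non-negative polynomial of degree four. The closed convex cone
$D\subset V$ generated by the polynomials $p(\alpha X+\beta)$, with $\alpha>0$
and $\beta\in\R$, is a spectrahedral shadow.
\end{theorem}

We shall use some standard facts (see e.g.\ \cite{S1}). Convex cones that are
spectrahedral shadows are preserved by finite sums, finite intersections,
linear preimages and duality. The sums of squares from a finite-dimensional
space of real functions form a closed cone, which is a spectrahedral shadow.
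Finally, a polynomial matrix in one variable that is positive semidefinite on
$\R$ has the form $M^{T}M$ for a polynomial matrix $M$ (see \cite{HS} for a
proof and the history). This last fact can be restated as follows.

\begin{lemma}\label{lem:quad}
If $F\in\R[u_1,\dots,u_n,s^{1/N}]$ has degree at most two in $u$, and
$F\ge0$ for $u\in\R^n$ and $s\ge0$, then $F$ is a sum of squares in
$\R[u_1,\dots,u_n,s^{1/2N}]$.
\end{lemma}

The next lemma is a variant, with restricted exponents, of the approximation
step in Marshall's proof of the strip theorem \cite{Ma}.

\begin{lemma}\label{lem:sandwich}
Let $d>0$ be rational. Let $\varphi$ be continuous on $[0,\infty)$, and
suppose that $\varphi/s^d$ has a finite limit at $\infty$. Let $\omega\ge0$
be continuous on $(0,\infty)$, with $\liminf_{s\to0}\omega>0$ and
$\liminf_{s\to\infty}\omega/s^d>0$. Suppose that $\omega$ has finitely many
zeros, and that $\varphi$ and $\omega^2$ are analytic near each of them. Then
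some finite linear combination $h$ of the powers $s^k$, $k\in\Q\cap[0,d]$,
satisfies $|h-\varphi|\le\omega$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $s_1,\dots,s_m$ be the zeros of $\omega$. Choose $M\in\N$ such that
$\omega\ge|s-s_i|^M$ near each $s_i$, and a rational $\delta>0$ with
$d':=d-\delta mM>0$. Put $\Pi=\prod_i(s^\delta-s_i^\delta)^M$. Hermite
interpolation gives a polynomial $h_0$ in $s^\delta$, of degree less than
$mM$, such that $\psi=(\varphi-h_0)/\Pi$ is continuous on $[0,\infty)$. If
$m=0$ we take $h_0=0$. The function $\psi/(1+s^{d'})$ extends continuously to
$[0,\infty]$, and $\omega\ge c\,|\Pi|\,(1+s^{d'})$ for some $c>0$. We look
for $h$ of the shape $h_0+\Pi h_1$. It then suffices to show that the
functions $s^k/(1+s^{d'})$, $k\in\Q\cap[0,d']$, span a dense subspace of
$C[0,\infty]$.

Let $\mu$ be a finite signed measure on $[0,\infty]$ that annihilates these
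functions. The integral $\int_{(0,\infty)}s^z(1+s^{d'})^{-1}d\mu$ is
holomorphic in the strip $0<{\rm Re}\,z<d'$. It vanishes at the rational
points, and hence everywhere. On a vertical line it is the Fourier transform
of a finite measure in the variable $\log s$. So $\mu$ vanishes on
$(0,\infty)$. The exponents $k=0$ and $k=d'$ show that $\mu$ has no mass at
the endpoints either.
\end{proof}

We come to the main step. Fractional powers appear in it for the same reason
as in the work of Bodirsky, Kummer and Thom \cite{BKT} on sparse polynomials:
a lift may use arbitrary semialgebraic functions.

\begin{proposition}\label{prop:sos}
Let $p\in V$ be monic of degree four and let $\lambda\in V^*$. Suppose that
$F(v,s)=\lambda\bigl(p(v+sX)\bigr)$ is non-negative for $v\in\R$ and $s\ge0$.
Then $F$ is a sum of squares in $\R[v,s^{1/N}]$ for some $N$.
\end{proposition}

\begin{proof}
The coefficient of $v^4$ in $F$ is $\lambda(1)$. If it vanishes, then $F$ has
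degree at most two in $v$, and Lemma~\ref{lem:quad} applies. Otherwise we
scale so that $\lambda(1)=1$. After shifting $v$ by an affine function of
$s$, we may assume that $\lambda(X)=0$ and $p=X^4+6n_2X^2+4n_3X+n_4$.
Writing $m_j=\lambda(X^j)$, we get $F=v^4+f_2v^2+f_3v+f_4$ with
\[
f_2=6(m_2s^2+n_2),\qquad f_3=4(m_3s^3+n_3),\qquad
f_4=m_4s^4+6m_2n_2s^2+n_4 .
\]
Passing from $F$ to $s^4F(v/s,1/s)$ exchanges $m$ and $n$. It also preserves
the conclusion, since the polynomials being squared have total degree at most
two. Both $p$ and $p^*=X^4+6m_2X^2+4m_3X+m_4$ are non-negative. We
distinguish three cases.

\smallskip\noindent
\emph{Case 1: $m_3n_3\ge0$.} For $s\ge0$ we have $|f_3(-s)|\le|f_3(s)|$, so
$F(v,-s)$ is a convex combination of $F(v,s)$ and $F(-v,s)$. Hence the
quartic $F$ is non-negative on all of $\R^2$. It is a sum of squares by
Hilbert's theorem on ternary quartics.

\smallskip\noindent
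\emph{Case 2: $m_3n_3<0$, and both $p$ and $p^*$ have real zeros.} We can write
\[
p=(X^2-r^2)^2+e(X-r)^2,\qquad p^*=(X^2-\rho^2)^2+\epsilon(X-\rho)^2
\]
with $e,\epsilon\ge0$. From $2n_3=-er$ and $2m_3=-\epsilon\rho$ we get
$e,\epsilon>0$ and $r\rho<0$. Since $F(r,s)=\frac12m_2p''(r)s^2+O(s^3)$ and
$p''(r)>0$, we have $m_2\ge0$. By symmetry $n_2\ge0$. As $6n_2=e-2r^2$ and
$6m_2=\epsilon-2\rho^2$, this means $e\ge2r^2$ and $\epsilon\ge2\rho^2$. Now
\begin{align*}
F-(v^2-r^2-\rho^2s^2)^2
&\,=\,e(v-r)^2+\epsilon s^2(v-\rho s)^2+(6m_2n_2-2r^2\rho^2)s^2\\
&\,\ge\,2\bigl[r^2(v-r)^2+\rho^2s^2(v-\rho s)^2-r^2\rho^2s^2\bigr]\\
&\,\ge\,2r^2\rho^2s^2\left[\frac{(r-\rho s)^2}{r^2+\rho^2s^2}-1\right]
\,\ge\,0
\end{align*}
for $s\ge0$. The second inequality comes from minimizing over $v$, and the
third from $r\rho<0$. The left side is quadratic in $v$, so
Lemma~\ref{lem:quad} finishes this case.

\smallskip\noindent
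\emph{Case 3: $m_3n_3<0$, and one of $p,p^*$ has no real zero.} By symmetry we
assume $p^*>0$. For each $s\ge0$ there is a factorization
\[
F\,=\,\bigl((v-a)^2+b^2\bigr)\bigl((v+a)^2+c^2\bigr)
\,=\,\bigl|(v-a+ib)(v+a\pm ic)\bigr|^2
\]
with $a\in\R$ and $b,c\ge0$. The quantities $A=a^2$ and $B=bc$ are continuous
semialgebraic functions of $s$. The real part of the last product is
$v^2-A\mp B$. Therefore $F\ge(v^2-\nu)^2$ for all $v$ whenever
$|\nu-A|\le B$. The difference $F-(v^2-\nu)^2$ has degree at most two in $v$.
By Lemma~\ref{lem:quad}, it is enough to find $\nu\in\R[s^{1/N}]$ with
$|\nu-A|\le B$ on $[0,\infty)$.

\emph{Behavior at infinity.} Both $A/s^2$ and $B/s^2$ converge as
$s\to\infty$. The second limit is positive because $p^*$ has no real root.

\emph{Behavior at a zero $s_0\ge0$ of $B$.} We claim that $F(v,s_0)\ne v^4$.
For $s_0=0$ this follows from $n_3\ne0$. Suppose that $s_0>0$ and
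$F(v,s_0)=v^4$, and put $s=s_0+\delta$ with $\delta>0$. Then $f_2=O(\delta)$,
and $f_4=O(\delta^2)$ because $f_4\ge0$ on both sides of $s_0$. The
coefficient $f_3$ has a simple zero at $s_0$, since $m_3\ne0$. So one of the
values $F(\pm\delta^{1/2},s)$ is negative for small $\delta$. This proves the
claim.

The numbers $a^2$, $-(b+c)^2/4$ and $-(b-c)^2/4$ are the roots of a resolvent
cubic of $F$, which is monic with coefficients in $\R[f_2,f_3,f_4]$. By the
claim, $a^2$ is a simple root at $s_0$. Hence $A$ is an analytic function of
$(f_2,f_3,f_4)$ near $s_0$, and so is $B^2=f_4-Af_2-3A^2$. The zero set of $B$
is compact and semialgebraic. By analyticity, it cannot have a component
that is an interval of positive length. So it is finite.

\emph{Behavior at $0$ when $B(0)=0$.} The $f_i$ have no linear term in $s$, so
$A=A(0)+O(s^2)$. As in Case~2, we have $p=(X-r)^2((X+r)^2+e)$ with $e>0$ and
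$r\ne0$. For small $s$, the minimum of $F(\cdot,s)$ is attained at
$v=r+O(s^2)$, and it equals
\[
\tfrac12m_2\,p''(r)\,s^2+4m_3r\,s^3+O(s^4).
\]
It is non-negative and $m_3r\ne0$, so it is at least a positive multiple of
$s^3$. Label the factors so that $b\to0$ and $c\to\sqrt e$ as $s\to0$. From
$F(a,s)=b^2(4a^2+c^2)$ we conclude that $\liminf_{s\to0}B/s^{3/2}>0$.

Now let $\kappa=0$ if $B(0)>0$, and $\kappa=3/2$ if $B(0)=0$. We have shown
that Lemma~\ref{lem:sandwich} applies to $d=2-\kappa$,
$\varphi=(A-A(0))/s^\kappa$ and $\omega=B/s^\kappa$. With the resulting $h$,
the function $\nu=A(0)+s^\kappa h$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quartic}]
We may assume that $p$ is monic. Let $G$ be the two-dimensional group of
substitutions $X\mapsto\alpha X+\beta$ with $\alpha>0$. The cone $D$ is
pointed, since its elements are non-negative. It spans $V$, since it contains
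all $(X-y)^4$ as limits. So $D$ and its dual $D^*$ are cones over
four-dimensional compact convex semialgebraic bodies $\Delta$ and $\Delta^*$.
The extreme points of $\Delta$ lie in the closure of one $G$-orbit of rays,
so they form a set of dimension at most two.

The same bound holds for the extreme points of $\Delta^*$. Otherwise they
would fill a smooth open piece of $\partial\Delta^*$, on which we may assume
that the Gauss map has constant rank. Its fibers are open subsets of affine
spaces, and our piece contains no segment, so the rank is three. The tangent
hyperplanes would then give a three-dimensional family of extreme points of
$\Delta$, which is impossible.

A ray in $V^*$ whose orbit has dimension less than two is fixed by a
one-parameter subgroup of $G$. Such a subgroup is either the group of
translations or a conjugate of the group of dilations. The translations act
with one Jordan block, and the dilations act with five distinct weights, so
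each of these groups fixes only finitely many rays. Thus there are finitely
many orbits of dimension less than two. Moreover, a semialgebraic set of
dimension two contains only finitely many two-dimensional orbits. Indeed, a
semialgebraic set of representatives is finite or uncountable, and there is no
room for uncountably many disjoint two-dimensional subsets. We conclude that
the extreme rays of $D^*$ form finitely many orbits, represented by
$\lambda_1,\dots,\lambda_m$. Hence
\[
D\,=\,\bigl\{f\in V:\ \lambda_k\bigl(f(x+sX)\bigr)\ge0
\text{ for all } x\in\R,\ s>0,\ k=1,\dots,m\bigr\}.
\]

By Proposition~\ref{prop:sos}, each $F_k(v,s)=\lambda_k(p(v+sX))$ is a sum of
squares in $\R[v,s^{1/N}]$, for a common $N$. Let $U$ be the span of the
monomials $x^is^{j/N}$, $i,j\in\N$, of total degree at most two. For
$f=p(\alpha X+\beta)$, the function
$\lambda_k(f(x+sX))=F_k(\alpha x+\beta,\alpha s)$ is a sum of squares of
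elements of $U$. These sums of squares form a closed convex cone, so the same
is true for every $f\in D$. Therefore $D$ is the set of all $f\in V$ for which
each $\lambda_k(f(x+sX))$ is a sum of squares of elements of $U$. This is a
spectrahedral shadow.
\end{proof}

\begin{example}
Let $p=q_{0,1}$, and let $\lambda$ take the values $1,1,1,0,0$ on
$1,X,\dots,X^4$. Then $F$ is the polynomial $\theta$ with $t=1$, and we are in
Case~2. Lemma~\ref{lem:rigid} and the last equation in \eqref{eq:gram} show
that every representation of $F$ as a sum of squares involves $\sqrt s$. So
Proposition~\ref{prop:sos} is false with $N=1$. \qed
\end{example}

\section{Orbits of Triangular Groups}

By a \emph{triangular group} we mean the identity component of a real
algebraic group of upper triangular matrices. Its orbits in $\R^5$ generate
convex cones whose slices have dimension at most four. The next result
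confirms the Helton--Nie conjecture for all of them.

\begin{theorem}\label{thm:orbit}
Let $G\subset{\rm GL}_5(\R)$ be a triangular group and let $a\in\R^5$. The
closed convex cone generated by the orbit $Ga$ is a spectrahedral shadow.
\end{theorem}

Diagonal groups lead to polynomials with five terms, and we deal with these
first. A \emph{circuit polynomial} is a monomial with positive coefficient, or
a Laurent polynomial with positive coefficients at the vertices of a simplex
and one further term in its relative interior. Let $f$ be a Laurent polynomial
that is non-negative on the open positive orthant. Suppose that $f$ has at
most one negative coefficient, or that its positive terms are exactly the
vertices of a simplex. Murray, Chandrasekaran and Wierman \cite{MCW} showed
that $f$ is then a sum of non-negative circuit polynomials whose supports lie
in that of $f$. For a fixed finite set of exponents, such sums form a
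spectrahedral shadow, by a result of Averkov \cite{Av}.

\begin{lemma}\label{lem:five}
Fix at most five Laurent monomials, in any number of variables. Their linear
combinations that are non-negative on the open positive orthant form a
spectrahedral shadow.
\end{lemma}

\begin{proof}
Let $f$ be such a combination. If its exponents are collinear, then $f$ is a
monomial times a polynomial in one other monomial. This polynomial is
non-negative on the positive half-line, so it is a sum of squares, of bounded
degree, in the square root of its variable. If the exponents are not
collinear, then the Newton polytope has at least three vertices, and their
coefficients are positive. So either there is at most one negative term, or
the positive terms are the vertices of a triangle. In both cases $f$ is a sum
of non-negative circuit polynomials. Our cone is therefore a finite sum of
spectrahedral shadows.
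\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbit}]
Let $D$ be the cone in question. We restrict to its linear span and divide by
its lineality space, both of which are $G$-invariant. Thus we may assume that
$D$ is pointed and spans a space $W$ of dimension at most five, and that $G$
is a triangular subgroup of ${\rm GL}(W)$. We may also assume that $G$
contains the positive scalars.

The stabilizer of an interior point of $D$ is compact, and a triangular group
has no non-trivial compact subgroup. Hence $\dim G\le\dim W$. If equality
holds, then all orbits in the interior of $D$ are open, so there is only one.
Then $D$ is a homogeneous cone, and these are spectrahedra by a theorem of
Chua \cite{Ch}. So let $\dim G\le4$. We write $G=\exp(\mathfrak n)\rtimes H$,
where the Lie algebra $\mathfrak n$ consists of nilpotent matrices and
$H\cong\R_{>0}^{r+1}$ is diagonalizable with monomial weights. One factor of
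$H$ is the group of positive scalars, and
\begin{equation}\label{eq:dim}
r+\dim\mathfrak n\,\le\,3 .
\end{equation}
The dual cone $D^*$ consists of the $\lambda\in W^*$ for which
$f_\lambda(g)=\lambda(ga)$ is non-negative on $G$. It suffices to show that
$D$ or $D^*$ is a spectrahedral shadow. If $\mathfrak n=0$, then the
$f_\lambda$ are combinations of at most five fixed monomials, and
Lemma~\ref{lem:five} applies.

Let $0\ne E\in\mathfrak n$, and let $k$ be maximal with $E^k\ne0$. Pick
$z\in D$ with $E^kz\ne0$. The limits of $|u|^{-k}\exp(uE)z$ for
$u\to\pm\infty$ lie in $D$. As $D$ is pointed, $k$ is even. So $k=2$ or $k=4$.

\smallskip\noindent
\emph{Case 1: some $E\in\mathfrak n$ has $E^4\ne0$.} We claim that
$\mathfrak n=\R E$. If not, the centralizer of $E$ in the nilpotent Lie
algebra $\mathfrak n$ is larger than $\R E$. Since $E$ is a single Jordan
block, $\mathfrak n$ then contains a non-zero element
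$E'=c_2E^2+c_3E^3+c_4E^4$. We have $E'^2\ne0$ by the parity argument, so we
may assume $c_2=1$. For $\kappa\in\R$,
\[
\lim_{u\to\infty}u^{-4}\exp(uE+\kappa u^2E')\,=\,
\Bigl(\frac1{24}+\frac\kappa2+\frac{\kappa^2}2\Bigr)E^4 .
\]
The scalar is positive for $\kappa=0$ and negative for $\kappa=-1/2$. So $D$
contains a line, a contradiction. This proves the claim.

The group $H$ normalizes $\R E$. Choose a weight vector $e$ with $E^4e\ne0$,
and identify $W$ with $V$ so that $e=X^4$ and $E=d/dX$. Then $H$ acts by
scalars times dilations, and $a$ is a polynomial of degree four. If $H$ acts
by scalars only, then $D^*$ is a linear preimage of the cone of non-negative
univariate quartics, which are sums of squares. Otherwise $D$ is generated by
all $a(\alpha X+\beta)$ with $\alpha>0$. It then contains the constants
$a(\beta)$ as limits, so $a$ does not change sign. Theorem~\ref{thm:quartic}
applies to $a$ or to $-a$.

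\smallskip\noindent
\emph{Case 2: $E^3=0$ for all $E\in\mathfrak n$, and $r\le1$.} Up to a fixed
positive factor, $f_\lambda$ is a polynomial of degree at most two on
$\mathfrak n$ whose coefficients are polynomials of bounded degree in one
positive variable. By Lemma~\ref{lem:quad}, it is non-negative if and only if
it is a sum of squares from a fixed finite-dimensional space. So $D^*$ is a
spectrahedral shadow.

\smallskip\noindent
\emph{Case 3: $E^3=0$ for all $E\in\mathfrak n\ne0$, and $r\ge2$.} By
\eqref{eq:dim} we have $\mathfrak n=\R E$, and $E^2\ne0$ by parity. Choose a
Jordan basis $e_0,\dots,e_4$ consisting of weight vectors for $H$, with
weights $\mu_0,\dots,\mu_4$, such that $Ee_0=e_1$, $Ee_1=e_2$, $Ee_2=Ee_4=0$
and $Ee_3\in\{0,e_4\}$. If $\dim W<5$, we omit the missing vectors. The span of
$e_1,\dots,e_4$ is $G$-invariant, so the $e_0$-coordinate of $a$ is non-zero.
After moving $a$ in its orbit, we may assume that its $e_1$-coordinate is
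zero. As a function of $u\in\R$ and $h\in H$, we then have
\[
f_\lambda\bigl(\exp(uE)h\bigr)\,=\,c_2\mu_0u^2+(c_1\mu_0+c_0\mu_3)\,u+\psi,
\qquad\psi\in\spn(\mu_0,\mu_2,\mu_3,\mu_4),
\]
with constants $c_i$ depending on $\lambda$. Suppose $f_\lambda\ge0$. If
$c_2=0$ then $f_\lambda=\psi$. If $c_2>0$ then we complete the square in $u$.
In either case, $f_\lambda$ is the square of an element of
$\mu_0^{1/2}\spn(u,1,\mu_3/\mu_0)$ plus a non-negative combination of the five
monomials
\[
\mu_0,\quad\mu_2,\quad\mu_3,\quad\mu_4,\quad\mu_3^2/\mu_0 .
\]
Here ``non-negative'' refers to the function on $H$, and not to its
coefficients. By Lemma~\ref{lem:five}, the cone $D^*$ is a linear preimage of
a sum of two spectrahedral shadows.
\end{proof}

\begin{remark}
Two questions are left open by our results. Is every convex semialgebraic set
in $\R^4$ a spectrahedral shadow? And is four the largest finite value of
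$\sxdeg$ in $\R^4$? \qed
\end{remark}

\end{document}
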